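\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\op}{o_{\P}}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title{Giant cycles without the giant component:\\
a short proof for random transpositions and $k$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random walk on the permutation group, with steps uniform on a fixed
conjugacy class, acquires giant cycles and starts to slow down at the same
critical time. We give a short, self-contained proof of this result of
Berestycki. Giant cycles are obtained by computing the drift of one weighted
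count of cycles. This needs no theorem on giant components and no estimate
of the difference between the numbers of cycles and components. For
transpositions it amounts to completing a square, and it improves the cycle
size from $\theta^2n/8$ to $\theta n/7$, which is the right order in the
survival probability $\theta$. We also find the limiting distance from the
identity at all times, removing the exceptional interval in the original
theorem and correcting its statement about the acceleration.
\end{abstract}

\noindent\textbf{Keywords}\ random transpositions, random $k$-cycles,
conjugacy class, giant cycles, coalescence-fragmentation, Bernstein transform

\section{Introduction}

\subsection{Basic result}

Start at the identity of the symmetric group $\cS_n$ and, at each jump of a
rate 1 Poisson process $(N_t,t\ge0)$, multiply on the right by an independent
uniform transposition. Call the resulting permutation $\sigma_t$, write
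$\Lambda(t)$ for its greatest cycle length, and put
\[
\tau_\delta=\inf\{t\ge0:\Lambda(t)>\delta n\}.
\]
For $c>1/2$, let $\theta(c)$ be the root in $(0,1)$ of
$1-\theta=e^{-2c\theta}$. Schramm \cite{schramm} showed that the cycle lengths
at time $cn$, divided by $\theta(c)n$, have a Poisson--Dirichlet limit. A
substantial part of his proof goes into producing cycles of linear size in the
first place. Berestycki \cite[Theorem 1]{ber} found a much shorter argument
for their emergence, which gives $\tau_\delta<cn$ with high probability for
$\delta=\theta(c)^2/8$. We give a simpler proof of a stronger statement.

\begin{theorem}\label{T:transp}
Let $c>1/2$ and $\delta=\theta(c)/7$. Then $\P(\tau_\delta<cn)\to1$ as
$n\to\infty$.
\end{theorem}

This is optimal up to the factor 7. Indeed, each cycle lies within a component
of the graph formed by the transpositions performed so far, and by the
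Erd\H{o}s--R\'enyi theorem the largest component has about $\theta(c)n$
vertices.

We know of three earlier proofs that giant cycles emerge at time $n/2$: those
of \cite{schramm} and \cite{ber}, and one by Berestycki and Kozma \cite{bk}
based on characters. All three invoke the Erd\H{o}s--R\'enyi theorem. The
simplest is that of \cite{ber}. It uses the size and uniqueness of the giant
component to follow the number of components through a time window of length
$n^{3/4}$. It then bounds the number of small fragments, in order to transfer
this information to the number of cycles, and concludes that fragmentations
are frequent. Our proof replaces these steps by one drift computation for the
permutation itself. The only outside fact it uses is that a martingale with
small jumps is small. We do not recover the fixed-time results of
\cite{schramm,bk}, nor do we locate the giant cycle in a short window.

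\subsection{General conjugacy classes}

Fix nonnegative integers $k_2,\dots,k_J$, not all zero, and let
$\Gamma\subset\cS_n$ be the class of permutations whose nontrivial cycles
consist of $k_j$ cycles of length $j$ for each $j$. Define $\sigma_t$,
$\Lambda(t)$ and $\tau_\delta$ as before, with steps uniform on $\Gamma$. Set
\[
|\Gamma|=\sum_j jk_j,\qquad K=\sum_j(j-1)k_j,\qquad
H(r)=\sum_j k_j(r^j-jr).
\]
The polynomial $H$ is convex and strictly decreasing on $[0,1]$, with
$H(1)=-K$ and $H'(1)=0$. The critical time is $t_cn$, where
\[
t_c=\frac1{H''(1)}=\Big(\sum_j j(j-1)k_j\Big)^{-1}.
\]
The next statement is \cite[Theorem 2]{ber}. (For the Poisson--Dirichlet limit
in this setting, see \cite{bs}.)

\begin{theorem}\label{T:class}
If $t<t_c$, there is $\beta>0$ such that $\sup_{s\le tn}\Lambda(s)\le\beta\log n$
with high probability. If $t>t_c$, there is $\delta>0$ such that
$\tau_\delta<tn$ with high probability.
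\end{theorem}

Let $d(\sigma)$ be the least number of elements of $\Gamma$ with product
$\sigma$. Let $\rho(t)$ be the smallest root in $[0,1]$ of $r=e^{tH'(r)}$, and
define
\begin{equation}\label{phi}
\varphi(t)=-\frac1K\int_0^tH(\rho(s))\,ds.
\end{equation}

\begin{theorem}\label{T:dist}
We have $d(\sigma_{tn})/n\to\varphi(t)$ in probability, uniformly on compact
subsets of $[0,\infty)$. Here $\varphi(t)=t$ for $t\le t_c$ and $\varphi(t)<t$
for $t>t_c$. The function $\varphi$ is $\mathcal C^\infty$ away from $t_c$. At
$t_c$ it is $\mathcal C^2$, and its third derivative jumps from $0$ to a
finite negative value.
\end{theorem}

\begin{rmk}
In \cite[Theorem 3]{ber} the convergence is asserted outside a compact
interval $I\subset(t_c,\infty)$, which is conjectured there to be empty.
Theorem \ref{T:dist} confirms this. It also makes two corrections. First, the
assertion in \cite{ber} that the acceleration at $t_c^+$ is $-\infty$ is
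false. Already for transpositions, $\varphi'=1-\theta^2$ and
$\theta(t)\sim4(t-1/2)$, so that $\varphi''(t_c^+)=0$. Second, the formula
$\varphi'=1-(1-\rho)^2$ given there agrees with \eqref{phi} only when $k_j=0$
for all $j\ge3$.
\end{rmk}

\subsection{Heuristics}

Mark each point with probability $1-e^{-h}$, and count the cycles that contain
a mark. As the walk runs, erase the marks by letting $h$ fall linearly to zero.
Marked cycles are then lost in two ways: two of them merge, or one loses its
last mark. If most points lie in marked cycles, the first mechanism is fast.
If few do, the second is fast. So the total rate of loss has a lower bound
that holds \emph{whatever the cycle lengths are}. Beyond the critical time,
the accumulated loss exceeds the initial number of marked cycles by a multiple
of $n$. Only fragmentations can make up the difference, and they are too rare
unless some cycle is giant.

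The ingredients have the following origins. Deducing a giant cycle from
frequent fragmentations is the idea of \cite{ber}. The drift of the unweighted
number of cycles has been used on other graphs, see
\cite{poudevigne,klippel} and also \cite{kmu}. On the complete graph, the
positivity of that number yields giant cycles only for $c>1$. The weight
$1-e^{-h\ell}$ is the Bernstein transform from the theory of coagulation
equations \cite{mp}. For the multiplicative kernel it leads to a
Hamilton--Jacobi equation (see \cite{tv}), and our $h$ follows a
characteristic. Discarding a square along an interpolation is familiar from
spin glasses \cite{gt}; see \cite{salez} for a version of that method which
covers component counts.

\medskip\noindent\textbf{Organisation of the paper:} Section \ref{S:transp}
contains the whole proof of Theorem \ref{T:transp}. Section \ref{S:class}
proves Theorem \ref{T:class}, with the convexity of $H$ in place of the
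square. Section \ref{S:dist} proves Theorem \ref{T:dist}.

\section{Giant cycles in random transpositions}\label{S:transp}

We write $\op(1)$ for a term tending to $0$ in probability. Let
$(X_s,0\le s\le T)$ be a process such that $X_s$ is determined by the walk up
to time $sn$. Suppose it is smooth between steps and changes by $O(1/n)$ at
each step. Its \emph{drift} $D_s$ is its derivative between steps, plus $n$
times the mean change that a step would cause. By Dynkin's formula,
$X_s-X_0-\int_0^sD_u\,du$ is a martingale. Its variance is the expected sum of
its squared jumps, which is $O(1/n)$. So Doob's inequality gives the standard
estimate
\begin{equation}\label{drift}
X_s=X_0+\int_0^sD_u\,du+\op(1),\qquad\text{uniformly in }s\le T.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:transp}]
Write $\theta=\theta(c)$. For $0\le s\le c$, put
\[
f(\ell)=f_s(\ell)=1-e^{-2\theta(c-s)\ell},\qquad
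Y_s=\frac1n\sum_{C}f(|C|),
\]
the sum being over the cycles of $\sigma_{sn}$. Then $Y_0=\theta$ and $Y_c=0$.
Let $C_i$ be the cycle through $i$, let $p_i=f(|C_i|)$, and let $p$ be the
average of the $p_i$.

Between steps, $Y$ has derivative $-2\theta(1-p)$. A transposition $(i,j)$
merges $C_i$ and $C_j$ if they differ, and splits $C_i$ in two otherwise.
Since
\[
f(\ell)+f(\ell')-f(\ell+\ell')=f(\ell)f(\ell'),
\]
a merger lowers $nY$ by $p_ip_j$, and a split raises it by at most $p_ip_j$.
In both cases the change is at most $-p_ip_j+2p_i\indic{C_i=C_j}$. Averaging
over $i\ne j$, and setting $R_s=n^{-2}\sum_ip_i|C_i|$, we find that the drift
of $Y$ satisfies
\begin{equation}\label{square}
D_s\le-2\theta(1-p)-p^2+2R_s+\tfrac1n
=-(2\theta-\theta^2)-(p-\theta)^2+2R_s+\tfrac1n .
\end{equation}

For $s<1/2$ the term $R_s$ is negligible. Indeed, every point of $C_1$ is
joined to $1$ by a path of transpositions already performed, and each
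transposition has been performed independently with probability at most
$2s/(n-1)$. Counting paths gives $\E|C_1|\le\sum_{k\ge0}(2s)^k$. Hence
$\E R_s\to0$, and as $R_s\le1$ we get $\int_0^{1/2}R_s\,ds=\op(1)$.

For $1/2\le s<c$, on the event $\{\tau_\delta\ge cn\}$ we have
$R_s\le\delta p$, so that
$2R_s-(p-\theta)^2\le2\delta\theta+\delta^2=\frac{15}{49}\theta^2$. On this
event, \eqref{drift} and \eqref{square} give
\begin{equation}\label{contra}
0=Y_c\le\theta-c(2\theta-\theta^2)
+\tfrac{15}{49}\big(c-\tfrac12\big)\theta^2+\op(1).
\end{equation}
The constant on the right is negative. To see this, replace $\frac{15}{49}$ by
the larger number $\frac13$ and use
$2c=-\theta^{-1}\log(1-\theta)=\sum_{k\ge0}\theta^k/(k+1)$. The constant
becomes
\[
\theta\Big[1-\frac\theta6-2c\Big(1-\frac{2\theta}3\Big)\Big]
=-\sum_{k\ge2}\Big(\frac1{k+1}-\frac2{3k}\Big)\theta^{k+1}<0 .
\]
Therefore \eqref{contra} forces $\P(\tau_\delta\ge cn)\to0$.
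\end{proof}

\begin{rmk}
The path count and the power series serve only to give the value of $\delta$.
To obtain some $\delta>0$, replace $\theta$ by a small $a>0$ in the definition
of $f$, and use $R_s\le\delta$ in \eqref{square}. On $\{\tau_\delta\ge cn\}$
this gives $0\le1-e^{-2ac}-c(2a-a^2)+2c\delta+\op(1)$. The constant equals
$-c(2c-1)a^2+O(a^3)+2c\delta$, which can be made negative as soon as $c>1/2$.
\end{rmk}

\section{Giant cycles for general conjugacy classes}\label{S:class}

From now on, implied constants may depend on $\Gamma$ and $t$.

\subsection{The limit function}

\begin{lemma}\label{L:phi}
The function $\varphi$ has the properties listed in Theorem \ref{T:dist}.
Moreover $\rho=\rho(t)$ is less than $1$ exactly when $t>t_c$, and
\begin{equation}\label{closed}
K\varphi(t)=1-\rho-t\big(H(\rho)-\rho H'(\rho)\big).
\end{equation}
\end{lemma}

\begin{proof}
For $t>0$ the map $r\mapsto e^{tH'(r)}$ is strictly convex on $[0,1]$, is
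positive at $0$, and fixes $1$ with slope $t/t_c$. So $\rho=1$ for $t\le t_c$.
For $t>t_c$, $\rho$ is the only fixed point in $(0,1)$ and the slope there is
less than $1$, so $\rho$ is smooth in $t$. The function $\log r/H'(r)$ is
analytic at $r=1$, and therefore
\[
t=\frac{\log\rho}{H'(\rho)}=t_c+\alpha(1-\rho)+O\big((1-\rho)^2\big),\qquad
\alpha=\tfrac12t_c\big(1+t_cH'''(1)\big)>0 .
\]
By inversion, $1-\rho$ is a power series $(t-t_c)/\alpha+\cdots$ just to the
right of $t_c$. Hence $\varphi'=-H(\rho)/K$ equals $1$ up to $t_c$, is less
than $1$ afterwards, and is a power series
$1-(t-t_c)^2/(2Kt_c\alpha^2)+\cdots$ just to the right of $t_c$. This gives
the listed properties.

Identity \eqref{closed} is clear for $t\le t_c$. For $t>t_c$, differentiating
$\log\rho=tH'(\rho)$ gives $\rho'=\rho H'(\rho)+t\rho H''(\rho)\rho'$, and so
both sides of \eqref{closed} have derivative $-H(\rho)$.
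\end{proof}

\subsection{The supercritical phase}

Fix $\sigma\in\cS_n$ and a bounded function $F$ on the positive integers. Let
$\cL F$ be the mean change in $\sum_CF(|C|)$ when $\sigma$ is multiplied by a
uniform $\gamma\in\Gamma$. A step removes and creates at most $|\Gamma|$
cycles, so the change is always $O(\sup|F|)$. We compare $\cL F$ with its
counterpart for pure coalescence,
\[
\cQ F=\sum_jk_j\,\E\big[F(\ell_1+\dots+\ell_j)-F(\ell_1)-\dots-F(\ell_j)\big],
\]
where $\ell_1,\ell_2,\dots$ are the lengths of the cycles of $\sigma$ through
independent uniform points. Writing $g=\E e^{-h\ell_1}$ and
$w=\E[\ell_1e^{-h\ell_1}]$, independence gives
\begin{equation}\label{Q}
\cQ 1=-K,\qquad \cQ(e^{-h\ell})=H(g),\qquad \cQ(\ell e^{-h\ell})=wH'(g).
\end{equation}
Generate $\gamma$ by writing $|\Gamma|$ independent uniform points into the
slots of a fixed cycle pattern, starting afresh if two of them coincide. Let
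$\Lambda$ be the greatest cycle length of $\sigma$. With probability at least
$1-|\Gamma|^2\Lambda/n$, the points first drawn lie in different cycles of
$\sigma$. In that case each cycle of $\gamma$ merges the cycles that it meets.
Thus
\begin{equation}\label{LQ}
\cL F=\cQ F+O\big(\sup|F|\cdot\Lambda/n\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:class} for $t>t_c$]
For $0\le s\le t$, put
\begin{equation}\label{h}
\rho=\rho(t),\qquad b=-H'(\rho)>0,\qquad h_s=b(t-s),
\end{equation}
so that $e^{-h_0}=\rho$. Let $Y_s=n^{-1}\sum_C(1-e^{-h_s|C|})$, the sum being
over the cycles of $\sigma_{sn}$. Then $Y_0=1-\rho$ and $Y_t=0$. Between
steps, $Y$ has derivative $-bg$. By \eqref{Q} and \eqref{LQ}, its drift before
$\tau_\delta$ is
\[
-K-H(g)-bg+O(\delta)\le-K-H(\rho)-b\rho+O(\delta),
\]
because the convex function $H(r)+br$ is smallest at $r=\rho$. On
$\{\tau_\delta\ge tn\}$, \eqref{drift} and \eqref{closed} now give
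\[
0=Y_t\le K\big(\varphi(t)-t\big)+O(\delta)+\op(1).
\]
Since $\varphi(t)<t$, the probability of this event tends to $0$ if $\delta$
is small enough.
\end{proof}

\subsection{The subcritical phase}

This is the usual exploration argument, which we include for completeness.

\begin{proof}[Proof of Theorem \ref{T:class} for $t<t_c$]
Fix $t'\in(t,t_c)$. With high probability at most $m=\lfloor t'n\rfloor$ steps
occur by time $tn$. Join two points if they share a cycle in one of the first
$m$ steps. Up to step $m$, every cycle of the walk lies in a component of this
graph.

Explore the component of a given point for at most $L=\lfloor\beta\log n\rfloor$
rounds. In each round, take a point $x$ that has been found but not yet
treated, and ask each unopened slot of the $m$ steps whether it contains $x$.
If it does, open all the slots of its cycle. For a $j$-cycle this finds at
most $j-1$ new points. Given the past and the contents of all other slots, the
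content of an unopened slot is uniform on at least $n-L-|\Gamma|$ values. So
each answer is positive with conditional probability at most
$q=1/(n-L-|\Gamma|)$. For $\lambda>0$, the total number $W$ of new points
therefore satisfies
\[
\E e^{\lambda W}\le\exp\Big(Lmq\sum_jjk_j(e^{\lambda(j-1)}-1)\Big)
=\exp\big(LmqH'(e^\lambda)\big).
\]
Now $mq\to t'$, and $H'(e^\lambda)\sim\lambda/t_c$ as $\lambda\to0$. Fix
$\lambda$ with $\kappa=\lambda-t'H'(e^\lambda)>0$. If the component has more
than $L$ points then $W\ge L$, which has probability at most
$e^{-(\kappa+o(1))L}$. Take $\beta=2/\kappa$ and sum over the $n$ starting
points.
\end{proof}

\section{The slowdown transition}\label{S:dist}

Let $\|\sigma\|$ be $n$ minus the number of cycles of $\sigma$. We first find
the limit of $\|\sigma_{tn}\|/n$, and then show that $d(\sigma_{tn})$ is close
to $\|\sigma_{tn}\|/K$.

\subsection{Cycle estimates}

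We need a form of \eqref{LQ} that remains useful when there are giant cycles.
As in \cite{bd,schramm,ber}, it rests on the fact that small fragments are
rare. Call a cycle \emph{short} if its length is at most $\sqrt n$, and
\emph{long} otherwise. Call a step $\gamma$ from $\sigma$ \emph{regular} if
$\sigma^a(x)\ne y$ for all distinct $x,y$ in the support of $\gamma$ and all
$1\le a\le\sqrt n$. By a union bound, a step is irregular with probability
$O(n^{-1/2})$.

\begin{lemma}\label{L:regular}
Let $(x_1,\dots,x_j)$ be a nontrivial cycle of a regular step $\gamma$. If all
the $x_i$ lie in short cycles of $\sigma$, then these $j$ cycles are distinct
and merge into one cycle of $\sigma\gamma$. Otherwise all the $x_i$ lie in
long cycles of $\sigma\gamma$. Consequently,
\begin{equation}\label{LQ2}
\cL F=\cQ F+O\Big(n^{-1/2}\sup|F|+\sup_{\ell>\sqrt n}|F(\ell)|\Big).
\end{equation}
\end{lemma}

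\begin{proof}
Take indices modulo $j$. Under $\sigma\gamma=\sigma\circ\gamma$, the orbit of
$x_{i-1}$ runs through $\sigma(x_i),\sigma^2(x_i),\dots$ until it next meets
the support of $\gamma$. If $x_i$ lies in a short cycle of $\sigma$, then by
regularity the orbit goes round this whole cycle and next meets the support at
$x_i$. If $x_i$ lies in a long cycle, the orbit visits more than $\sqrt n$
distinct points. The first two claims follow.

Cycles that miss the support of $\gamma$ are unchanged. So if $F$ vanishes
above $\sqrt n$, then in a regular step each cycle of $\gamma$ contributes
exactly the bracket in the definition of $\cQ F$. This proves \eqref{LQ2} for
such $F$. In general, write $F=F\indic{\ell\le\sqrt n}+F\indic{\ell>\sqrt n}$.
\end{proof}

\begin{lemma}\label{L:count}
For $t>t_c$, we have $\|\sigma_{tn}\|/n\to K\varphi(t)$ in probability.
\end{lemma}

\begin{proof}
Keep the notation \eqref{h} and, summing over the cycles of $\sigma_{sn}$, put
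\[
g_s=\frac1n\sum_C|C|e^{-h_s|C|},\qquad Z_s=\frac1n\sum_Ce^{-h_s|C|}.
\]
Then $g_0=Z_0=\rho$, and $g_s$ is the quantity $g$ of \eqref{Q}. Fix
$\eta\in(0,t)$. For $s\le t-\eta$ we have $h_s\ge b\eta$, so both
$\ell e^{-h_s\ell}$ and $w$ are at most $1/(b\eta)$. By \eqref{Q} and
\eqref{LQ2}, the drift of $g_s$ on this interval is
\[
bw+wH'(g_s)+o(1)=w\big(H'(g_s)-H'(\rho)\big)+o(1),
\]
with a uniform error. As $H'$ is Lipschitz on $[0,1]$, \eqref{drift} and
Gronwall's lemma give $\sup_{s\le t-\eta}|g_s-\rho|=\op(1)$.

Likewise the drift of $Z_s$ is $H(g_s)+bg_s+o(1)$ on $[0,t-\eta]$, and it is
$O(1)$ on all of $[0,t]$. Apply \eqref{drift} and let $\eta\to0$. By
\eqref{closed},
\[
1-\|\sigma_{tn}\|/n=Z_t=\rho+t\big(H(\rho)+b\rho\big)+\op(1)
=1-K\varphi(t)+\op(1).\qedhere
\]
\end{proof}

\subsection{Distance estimates}

The next lemma is deterministic.

\begin{lemma}\label{L:word}
Let $\sigma$ belong to the group generated by $\Gamma$. Suppose that, with $B$
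exceptions, each cycle $C$ of $\sigma$ is given integers $a_j(C)\ge0$ with
$|C|-1=\sum_j(j-1)a_j(C)$. Let $M\ge\|\sigma\|/K$ be a positive integer such
that $\sum_Ca_j(C)\le k_jM$ for all $j$. Then
\[
\|\sigma\|/K\le d(\sigma)\le M+O(E),\qquad\text{where }E=KM-\|\sigma\|+B+1 .
\]
\end{lemma}

\begin{proof}
An element of $\Gamma$ is a product of $K$ transpositions, and each of these
changes the number of cycles by one. This gives the lower bound.

For the upper bound, draw a path through the points of each cycle of $\sigma$.
This forest has $\|\sigma\|$ edges. If we multiply them as transpositions, in
any order, then every factor causes a merger, so the product is conjugate to
$\sigma$. Since $d$ is invariant under conjugation, we are free to choose the
order.

Call a subpath with $j-1$ edges a \emph{$j$-piece}. Its edges multiply to a
$j$-cycle. Cut the path of each non-exceptional cycle $C$ into edge-disjoint
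pieces, with $a_j(C)$ $j$-pieces for each $j$. Then cut pieces off the ends of
the exceptional paths for as long as possible, subject to a total quota of
$k_jM$ $j$-pieces for each $j$. If all the quotas are reached, no edge is
left, because $KM\ge\|\sigma\|$. Otherwise fewer than $J$ edges are left in
each exceptional path. So at most $JB$ edges are left, and at most
$KM-\|\sigma\|+JB$ pieces are missing from the quotas.

Take $M$ boxes, each with $k_j$ places for $j$-pieces for every $j$, and
assign the pieces to distinct places uniformly at random. At most $KM$ pairs
of pieces share a point, and each pair falls in a common box with probability
at most $1/M$. Hence there is an assignment in which at most $K$ boxes contain
such a pair. Every other full box multiplies to an element of $\Gamma$.
Multiplying these boxes first, we write a conjugate of $\sigma$ as a product
of at most $M$ elements of $\Gamma$, followed by a product $\pi$ of $O(E)$
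transpositions.

It remains to check that $d(\pi)=O(E)$. On any set of $\max(|\Gamma|,5)$
points, the class $\Gamma$ generates a nontrivial normal subgroup of the
symmetric group, which must contain the alternating group. So $d$ is bounded,
uniformly in $n$, on products of two transpositions. This settles the case of
even $\pi$. If $\pi$ is odd then so are the elements of $\Gamma$, since $\pi$
lies in the group they generate, and we first multiply $\pi$ by one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dist}]
First fix $t>t_c$. As in \cite{ber}, we single out cycles built by mergers
alone. The initial fixed points are \emph{good}. A cycle created by a step is
good if the step is regular and creates it by merging short good cycles. All
other cycles are \emph{bad}. By Lemma \ref{L:regular}, a regular step does not
increase the number of short bad cycles. An irregular step increases it by at
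most $|\Gamma|$, and there are at most $\sqrt n$ long cycles. So the number
$B$ of bad cycles of $\sigma_{tn}$ has mean $O(\sqrt n)$.

For a good cycle $C$, let $a_j(C)$ be the number of $j$-cycles used in the
mergers that built it. Then $|C|-1=\sum_j(j-1)a_j(C)$. Moreover
$\sum_Ca_j(C)\le A_j(t)$, where $A_j(s)$ counts the $j$-cycles applied by time
$sn$ whose points all lay in short cycles just before the step.

Let $P_s$ be the fraction of points in short cycles of $\sigma_{sn}$. The
drift of $A_j(s)/n$ is at most $k_jP_s$. On the other hand,
$F=\indic{\ell\le\sqrt n}$ satisfies $\cQ F\le H(P_s)\le-KP_s$. By
\eqref{LQ2}, the number of short cycles divided by $n$ thus has drift at most
$-KP_s+o(1)$. Two applications of \eqref{drift} give
\[
\frac{A_j(t)}n\le k_j\int_0^tP_s\,ds+\op(1)
\le k_j\,\frac{\|\sigma_{tn}\|}{Kn}+\op(1).
\]
Also $A_j=0$ when $k_j=0$. So Lemma \ref{L:word} applies with some
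$M=\|\sigma_{tn}\|/K+\op(n)$, the bad cycles being the exceptions. Together
with Lemma \ref{L:count}, this gives $d(\sigma_{tn})/n\to\varphi(t)$ in
probability for every $t>t_c$.

Finally, $(N_{tn}-d(\sigma_{tn}))/n$ is nonnegative and nondecreasing in $t$,
since a step raises $d$ by at most one. For $t>t_c$ it converges in
probability to $t-\varphi(t)$, which tends to $0$ as $t\downarrow t_c$. Hence
it converges to $0=t-\varphi(t)$ for $t\le t_c$ as well. Monotonicity and the
continuity of the limit make the convergence uniform on compact sets. The same
is true of $N_{tn}/n\to t$, and the theorem follows.
\end{proof}

\end{document}
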